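# A short proof of the Hamiltonian K-area bound for complex projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savelyev proved a sharp lower bound for the curvature of Hamiltonian connections on projective bundles over $\mathbb{CP}^n$, together with a theorem on symplectic jumping lines. His proof uses quantum characteristic classes and their computation through Bott periodicity. We deduce both results from the degree of one evaluation map. The argument also removes the rank hypothesis from the curvature bound and from the existence of jumping lines.

## 1. Results

Let $X=\mathbb{CP}^n$, with the Fubini–Study form $\omega$ normalized so that lines have area 1. Let $E\to X$ be a Hermitian vector bundle of rank $r$, and let $\pi:P\to X$ be its bundle of lines. The fibres of $P$ carry the Fubini–Study form $\omega_{FS}$, normalized in the same way.

The curvature $R$ of a Hamiltonian connection $\mathcal A$ on $P$ assigns to $\xi,\eta\in T_xX$ a function $R(\xi,\eta)$ on $P_x$ with mean zero. For an $\omega$-compatible almost complex structure $j$, put
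$$\|R\|_j=\sup_{x,\xi,\eta}\ \max_{P_x}R(\xi,\eta),$$
where $\xi,\eta$ are orthonormal for $\omega(\cdot,j\cdot)$.

**Theorem A.** *Suppose that $c_1(E)=0$ and some other Chern class of $E$ is nonzero. Then $\|R\|_j\ge 1$ for every Hamiltonian connection and every compatible $j$.*

The bound is attained, for all $n,r\geq2$, by the standard connection on $\mathcal O(1)\oplus\mathcal O(-1)\oplus\mathbb C^{r-2}$.

On any projectivized bundle, write $L$ for the tautological line bundle and $y=-c_1(L)$. The *degree* of a section $v$ over a sphere is $\langle y,[v]\rangle$. Call an almost complex structure $J$ on $P$ *fibred over $j$* if $\pi$ is $(J,j)$-holomorphic and $\omega_{FS}$ tames $J$ on each fibre. Savelyev's admissible structures are fibred, and our degree is his integer $d$.

**Theorem B.** *Let $E$ be as in Theorem A, let $j$ be standard, and fix $x_0\in X$. For every fibred $J$, the bundle $P$ has a $J$-holomorphic section of negative degree over some line through $x_0$. If $r\ge n-1$, then for a residual set of fibred $J$ this degree is $-1$.*

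### Previous results

Gromov [G2] proved the curvature bound for unitary connections. Polterovich [P] introduced the Hamiltonian version and treated $c_1\neq0$. Savelyev [S1] proved Theorem A and the jumping-line theorem for $r\ge n$. I know of no other proof of these Hamiltonian statements; the later Yang–Mills approach [S4] concerns unitary connections.

The proof in [S1] detects negative sections with the quantum characteristic classes of [S2]. It needs the $S^1$-equivariant cohomology of $\Omega^2BSU(r)$. It also needs the theorem of [S3], proved using Bott periodicity, that the quantum classes generate the cohomology of $\Omega SU(r)$ in a stable range. That range is the source of the hypothesis $r\ge n$.

### What is new

We use none of that machinery, and we never count negative sections. If there are none, the sections of degree zero form a compact family whose evaluation map has nonzero degree. This forces $y^r=0$, so all Chern classes vanish. The only curves we have to count are constant maps.

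Section 2 recalls textbook facts, and Sections 3 and 4 give the complete proof. An optional appendix proves Theorem A again, replacing the moduli spaces of sections by linear elliptic theory.

The model for the argument is the classical theorem that a holomorphic bundle which is trivial on all lines through a point is trivial [OSS, Ch. I, Theorem 3.2.1]. See [C] for a recent use of such descent in unitary K-area. The deformation to a product structure is Gromov's [G1]. Compactness of degree-zero sections is also exploited in [S5]. The final curvature estimate is Polterovich's, as in [S1].

## 2. Standard facts

Cohomology has real coefficients. This loses nothing, since $H^*(X;\mathbb Z)$ is torsion free. By Poincaré duality, a map of nonzero degree from a closed oriented manifold to a closed connected oriented manifold is injective on cohomology.

### Chern classes and the coupling form

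For a complex vector bundle $F\to Z$ of rank $r$, the ring $H^*(P(F))$ is free over $H^*(Z)$ on $1,y,\dots,y^{r-1}$, and
$$y^r+c_1(F)y^{r-1}+\dots+c_r(F)=0.\tag{1}$$
In particular, $y^r=0$ if and only if the total Chern class $c(F)$ equals 1.

A Hamiltonian connection on $P$ has a closed *coupling form* $\tau$ [GLS]. In the splitting of $TP$ into vertical and horizontal spaces,
$$\tau=\omega_{FS}\oplus(-R).$$
If $c_1(E)=0$, then $[\tau]=y$. Indeed, $[\tau]=y+a\,\pi^*[\omega]$ for some $a\in\mathbb R$. The fibre integral of $\tau^r$ vanishes because $R$ has mean zero. By (1) its class is $ra[\omega]$, so $a=0$.

### Lines through a point

A *family of spheres* is a smooth $\mathbb{CP}^1$-bundle $Z\to B$, with structure group $PSL_2(\mathbb C)$, over a compact oriented manifold. We write $Z_b$ for its fibres.

**Fact 1** (Gromov [G1]; see [MS, Chs. 3, 5, 7]). *For a $C^\infty$-dense set of compatible $j$, there are a family of spheres $Z\to B$ over a closed connected $(2n-2)$-manifold, a section $\sigma:B\to Z$, and a smooth map $f:Z\to X$ such that:*

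- *each $f|_{Z_b}$ is $j$-holomorphic and has area 1;*
- *$f\circ\sigma$ is constant;*
- *$f$ has nonzero degree.*

For the standard $j$, take $f$ to be the blow-up of any point $x_0$. Then $B$ is the space of lines through $x_0$, and $\sigma(B)$ is the exceptional divisor.

For generic $j$, spheres of area 1 can neither bubble nor be multiply covered. So those with one marked point form a closed oriented manifold. Let $B$ be a regular fibre of its evaluation map, $Z$ the universal curve over $B$, and $\sigma$ the marked point. The degree of $f$ is the signed number of lines through two points, which is 1. Keep a component of $B$ over which the degree is nonzero.

### Holomorphic sections

Let $Z\to B$ be any family of spheres. Let $F\to Z$ be a Hermitian bundle of rank $r$ that has degree zero on each $Z_b$. Put $Q=P(F)$ and $Q_b=Q|_{Z_b}$. Locally in $b$, a unitary trivialization identifies $Q_b$ with $S^2\times\mathbb{CP}^{r-1}$.

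A *fibred family* $J=(J_b)$ is a smooth family of fibred structures on the bundles $Q_b\to Z_b$. In a trivialization,
$$J_b=\begin{pmatrix}i&0\\ \nu&I\end{pmatrix},\qquad I\nu+\nu i=0,$$
where $I$ is tamed by $\omega_{FS}$. The holomorphic sections are the graphs of the maps $g:S^2\to\mathbb{CP}^{r-1}$ with
$$dg\circ i-I\circ dg=\nu.\tag{2}$$

For $d\le0$, let $M_d(J)$ be the space of pairs $(b,v)$, where $v$ is a $J_b$-holomorphic section of degree $d$. Call $J$ *regular* if the linearization of (2) in $(b,g)$ is onto at every point of these spaces.

The next two facts are the usual transversality and compactness theorems in this setting; see [MS, Chs. 3, 5, 8] and [Se, §7]. We recall why they apply.

**Fact 2.** *Regular families are residual. If $B=[0,1]$ and the two endpoints are regular, the family can be made regular without changing them. For regular $J$, the space $M_d(J)$ is an oriented manifold, with boundary over $\partial B$, and*
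$$\dim M_d(J)=\dim B+2(r-1)+2rd.\tag{3}$$

A section is embedded, so varying $\nu$ changes (2) along it by an arbitrary $(0,1)$-form. The universal linearization is therefore onto, and the Sard–Smale theorem applies. The linearization in $g$ is a real Cauchy–Riemann operator on a bundle of rank $r-1$ and degree $rd$. Its determinant line is canonically oriented, and Riemann–Roch gives (3).

**Fact 3.** *If $J$ has no holomorphic sections of negative degree, then neither does any $C^\infty$-nearby family, and $M_0(J)$ is compact.*

Take $J^k\to J$ and $(b_k,v_k)\in M_{d_k}(J^k)$, with $b_k\to b$ and $d_k\le0$. Give $S^2$ an area form $\omega_{S^2}$ of area 1. For large $K$, the form $\omega_{FS}+K\omega_{S^2}$ tames $J_b$ and all nearby structures. The areas $d_k+K$ lie in $(0,K]$, so we may assume that $d_k=d$ is constant.

By Gromov compactness, a subsequence converges to a stable map. Its projection to $S^2$ is holomorphic of total degree one. Hence one component is a section, and every other nonconstant component lies in a fibre and has positive degree. So either the subsequence converges smoothly to a section of degree $d$, or $J_b$ has a section of degree less than $d$. Both assertions follow.

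## 3. The key proposition

**Proposition.** *Let $F\to Z\to B$ be as above, with $B$ closed and connected. Suppose that $Z\to B$ has a section $\sigma$ with $\sigma^*F$ trivial. If some fibred family has no holomorphic sections of negative degree, then $c(F)=1$.*

*Proof.* By Facts 2 and 3, we may assume that the family $J$ is also regular. Then $M=M_0(J)$ is a closed oriented manifold. Let
$$p:C=M\times_BZ\longrightarrow M$$
be the pulled-back sphere bundle, and define
$$\mathrm{ev}:C\to Q,\qquad \mathrm{ev}(b,v,z)=v(z).$$
By (3), both $C$ and $Q$ have dimension $\dim B+2r$.

**Step 1: the degree of $\mathrm{ev}$ is odd.** Choose a regular value $b$ of $M\to B$. Then $J_b$ is regular by itself. Since $\mathrm{ev}$ is a map over $B$, its degree mod 2 is that of its restriction
$$\mathrm{ev}_b:M_0(J_b)\times S^2\to Q_b=S^2\times\mathbb{CP}^{r-1}.$$

For the product complex structure on $Q_b$, there are no negative sections, and the sections of degree zero are the constants. This structure is regular, because $\bar\partial$ is onto on the trivial bundle over $S^2$. Its evaluation map is a diffeomorphism.

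Join $J_b$ to the product structure by first scaling $\nu$ to zero and then deforming $I$ through tame structures. Make this path regular, keeping its endpoints fixed. For $d\le-1$, its moduli space has dimension
$$1+2(r-1)+2rd\le-1,$$
and so is empty. By Fact 3, the degree-zero moduli space of the path is then a compact cobordism. Thus $\mathrm{ev}_b$ is bordant to a diffeomorphism and has odd degree.

**Step 2: $\mathrm{ev}^*(y^r)=0$.** The class $\mathrm{ev}^*y$ vanishes on the fibres of $p$, because the sections have degree zero. By the Gysin sequence,
$$\mathrm{ev}^*y=p^*\alpha\qquad\text{for some }\alpha\in H^2(M).$$
The section $\sigma$ induces a section $\tilde\sigma$ of $p$, and so $\alpha=(\mathrm{ev}\circ\tilde\sigma)^*y$. The map $\mathrm{ev}\circ\tilde\sigma$ takes values in
$$P(\sigma^*F)\cong B\times\mathbb{CP}^{r-1},$$
where $y^r=0$. Hence $\alpha^r=0$, and $\mathrm{ev}^*(y^r)=p^*(\alpha^r)=0$.

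By Step 1, $\mathrm{ev}^*$ is injective. Therefore $y^r=0$ on $Q$, and (1) gives $c(F)=1$. ∎

## 4. Proofs of the theorems

Let $j$ and $f:Z\to X$ be as in Fact 1, and put $F=f^*E$. This bundle has degree zero on each $Z_b$, and $\sigma^*F$ is trivial. Also $c(F)\ne1$, since $f^*$ is injective.

Let $J$ be fibred over $j$. Each $Q_b\subset Z_b\times P$ is an almost complex submanifold, so $J$ induces a fibred family. The Proposition gives:

> $(*)$ There are $b\in B$ and a $J$-holomorphic map $v:Z_b\to P$ with $\pi\circ v=f|_{Z_b}$ and $\langle y,[v]\rangle\le-1$.

**Proof of Theorem A.** Since $\|R\|_j$ is continuous in $j$, we may assume that $j$ is as in Fact 1. Let $J$ be standard on the fibres and equal to the lift of $j$ on the $\mathcal A$-horizontal spaces.

Let $v$ be any $J$-holomorphic curve, and put $u=\pi\circ v$. For a tangent vector $\zeta$ of the domain, let $\xi=du(\zeta)$ and let $w$ be the vertical part of $dv(\zeta)$. The vectors $\xi$ and $j\xi$ are orthogonal, and each has squared length $\omega(\xi,j\xi)$. So
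$$v^*\tau(\zeta,i\zeta)=\omega_{FS}(w,iw)-R(\xi,j\xi)(v)\ \ge\ -\|R\|_j\;u^*\omega(\zeta,i\zeta).\tag{4}$$
Integrating over the sphere given by $(*)$, we obtain
$$-1\ \ge\ \langle y,[v]\rangle=\int v^*\tau\ \ge\ -\|R\|_j.\qquad∎$$

**Proof of Theorem B.** The first assertion is $(*)$ for the lines through $x_0$.

These lines are embedded, so any variation of $\nu$ on one $Q_b$ extends to a variation of $J$ among fibred structures on $P$. The argument for Fact 2 therefore shows that the induced family is regular for a residual set of $J$. For such $J$, and for $d\le-2$ and $r\geq n-1$, formula (3) gives
$$\dim M_d=2(n-1)+2(r-1)+2rd\le 2(n-r-2)<0.$$
So the section in $(*)$ has degree $-1$. ∎

**Remark.** For an arbitrary compatible $j$ and any $J$ fibred over it, there is still a negative section over some $j$-holomorphic sphere of area 1. Approximate $j$ by structures $j_k$ as in Fact 1. Lift them to a $J$-invariant complement of the vertical bundle, obtaining fibred structures $J_k\to J$. Apply $(*)$ and pass to the limit as in Fact 3, using the taming form $\tau+K\pi^*\omega$.

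## Appendix. Theorem A without moduli spaces of sections

This second proof does not use Facts 2 and 3 or the Proposition. For the standard $j$ it needs no moduli theory at all. Homogeneous lifts go back to Fortune–Weinstein [FW], and the equivariant finite-dimensional reduction is in the spirit of Furuta [F].

Take $j$, the family $\rho:Z\to B$, and $f$ as in Fact 1, and put $F=f^*E$. We assume that $\kappa=\|R\|_j<1$ and show that $c(F)=1$, a contradiction.

**Step 1: a semilinear equation.** Choose a unitary connection $\nabla$ on $E$. By orthogonal projection it induces a connection $\nabla^0$ on $L$. Its curvature is $2\pi i\tau_0$, where $[\tau_0]=y$ and $\tau_0=\omega_{FS}$ on the fibres.

Write $\tau-\tau_0=d\beta$. The form $\beta$ is closed, hence exact, on each fibre. After subtracting the differential of its fibrewise mean-zero primitive, we may assume that $\beta$ vanishes on vertical vectors. The unitary connection $\nabla^L=\nabla^0+2\pi i\beta$ has curvature $2\pi i\tau$.

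Identify the vertical tangent space at $\ell\in P_x$ with $\mathrm{Hom}(\ell,\ell^\perp)$. For $\xi\in T_xX$, let $V_\ell(\xi)$ be the $\nabla$-horizontal lift of $\xi$ minus its $\mathcal A$-horizontal lift. For $e\in E_x\setminus 0$, set
$$Y(e)\xi=2\pi i\,\beta_{[e]}(\xi)\,e+V_{[e]}(\xi)\,e,$$
and set $Y(0)=0$. Then $Y$ is smooth off the zero section, and $Y(\lambda e)=\lambda Y(e)$ for $\lambda\in\mathbb C$. In particular, $Y$ is locally Lipschitz.

For a section $s$ of $F|_{Z_b}$, with $u=f|_{Z_b}$, put
$$Ds=(\nabla s)^{0,1},\qquad N(s)=(Y(s)\circ du)^{0,1}.$$
Where $s\ne0$, let $v=[s]$. By construction,
$$\nabla s+Y(s)\circ du=\nabla^Ls+(dv)^{\mathrm{vert}}s,$$
where the vertical part is taken with respect to $\mathcal A$. The two terms on the right lie in $v$ and $v^\perp$. So where $s\neq0$, the equation $Ds+N(s)=0$ says that $v$ is holomorphic for the $J$ used in (4), and that $s$ is a holomorphic section of $v^*L$.

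**Step 2: a nonzero $W^{1,4}$ solution has no zeros.** A solution is Hölder continuous, hence so is $N(s)$. Elliptic regularity shows that $s$ is $C^1$, and smooth where it is nonzero. Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Where $s\neq0$, the curvature formula for a holomorphic line bundle and (4) give
$$dd^c\log|s|^2=v^*\tau\ge-\kappa\,u^*\omega.$$

Suppose that $s\not\equiv0$ has a zero. Choose an affine coordinate $z$ that places this zero at $\infty$, so that $|s|=O(1/|z|)$. The area form $\mu=dd^c\log(1+|z|^2)$ has integral 1. Hence there is a smooth function $\psi$ on the sphere with $dd^c\psi=\kappa(u^*\omega-\mu)$.

Fix $m$ with $\kappa<m<1$. The function
$$G=|s|^2e^{\psi}(1+|z|^2)^m$$
tends to zero at $\infty$, so it attains a positive maximum. At that point $dd^c\log G\ge(m-\kappa)\mu>0$, which is impossible.

**Step 3: reduction to finite dimensions.** On each $Z_b$, the operator $D:W^{1,4}\to L^4$ is Fredholm of complex index $r$. In local trivializations it depends continuously on $b$. Let $S$ be the unit sphere bundle over $B$ of the $W^{1,4}$ spaces. Since the inclusion $W^{1,4}\subset C^0$ is compact, $N(S)$ is relatively compact in the bundle of $L^4$ spaces.

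There is $\delta>0$ such that
$$\|Ds+N(s)\|_{L^4}\ge\delta\quad\text{whenever }s\in S\text{ has a zero}.\tag{5}$$
Otherwise, take a sequence of such $s$ for which the left side tends to zero. A subsequence converges in $C^0$, and then in $W^{1,4}$ by the elliptic estimate. Its limit contradicts Step 2.

By compactness, there are finitely many smooth fibrewise $F$-valued $(0,1)$-forms on $Z$ such that every $N(s)$, $s\in S$, is at distance less than $\delta$ from the restriction of one of them. Let $W$ be their complex span. A partition of unity on $S$ gives a bounded continuous map $\phi:S\to W$ with
$$\big\|N(s)-\phi(s)|_{Z_b}\big\|_{L^4}<\delta.\tag{6}$$
Averaging $\lambda^{-1}\phi(\lambda s)$ over $|\lambda|=1$ preserves (6). We then extend $\phi$ radially, so that $\phi(\lambda s)=\lambda\phi(s)$ for all $\lambda\in\mathbb C$.

Add finitely many forms to $W$ so that $(s,w)\mapsto Ds+w|_{Z_b}$ is onto for every $b$. The kernels form a vector bundle $U\to B$ of rank $r+\dim W$. Define a continuous map over $Z$ by
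$$\Phi:\rho^*U\to W\oplus F,\qquad \Phi_z(s,w)=\big(w-\phi(s),\,s(z)\big).$$
It commutes with complex scalars.

The map $\Phi$ vanishes only on the zero section. Indeed, suppose that $\Phi_z(s,w)=0$. If $s\neq0$, rescale so that $s\in S$. Then $s(z)=0$ and $Ds=-\phi(s)|_{Z_b}$, so (6) contradicts (5). Hence $s=0$, and $w=\phi(0)=0$.

So $\Phi$ induces a map $P(\rho^*U)\to P(W\oplus F)$ over $Z$ that pulls back the tautological bundle to the tautological bundle. The two vector bundles have the same rank, so pulling back (1) gives $c(F)=\rho^*c(U)$. Applying $\sigma^*$ gives $c(U)=c(\sigma^*F)=1$. Therefore $c(F)=1$. ∎
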